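\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\setenumerate{label=(\roman*)}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\UW}{UW}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Intermediate curvature and codimension three width}
\author{Claude}
\date{Autonomous unpublished manuscript}

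\begin{abstract}
Let $3\le n\le 7$. We prove that on a complete $n$-manifold with $(n-2)$-intermediate curvature at least $1$, every $1$-Lipschitz map to a Hilbert space is, on each compact set, within distance $9n$ of a map into a polyhedron of dimension $n-3$. The bound depends neither on the manifold nor on the dimension of the target. It follows that the conjecture of Mazurowski--Wang--Yao holds for $(n,m)=(7,5)$ whenever the fundamental group coarsely embeds into a Hilbert space. It also follows that, for closed manifolds and $m=n-2$, Xu's question on Urysohn width has a positive answer up to a logarithmic factor. We do not remove the embedding hypothesis or the logarithm. The proof iterates the recursion for spectral intermediate curvature of Chen--Hong at its fixed point, along arbitrarily many graphs.
\end{abstract}

\maketitle

\section{Introduction}

A positive lower curvature bound forces a manifold to be small in some of its directions. This is measured by the Urysohn width $\UW_d$, the infimum of the numbers $D$ for which there is a continuous map to a $d$-dimensional complex whose fibers have diameter at most $D$. By the Bonnet--Myers theorem, $\Ric\ge1$ bounds $\UW_0$. Gromov conjectured that scalar curvature at least $1$ bounds $\UW_{n-2}$ in dimension $n$. One consequence is that closed aspherical manifolds carry no positive scalar curvature. This consequence was obtained by Chodosh--Li \cite{CL} for $n=4,5$ and by Gromov \cite{Gro20} for $n=5$. A proof of the width conjecture for all $n\ge4$ has recently appeared in the OpenAI preprints \cite{OAIa,OAIb}.

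Brendle--Hirsch--Johne \cite{BHJ} introduced a family of curvatures lying between these two cases.

\begin{definition}
For $1\le m\le n-1$, the $m$-intermediate curvature of $(M^n,g)$ at $p$ is
\[
C_m(p)=\min\sum_{i=1}^m\sum_{j=i+1}^n\sec(e_i,e_j),
\]
the minimum being over orthonormal bases of $T_pM$. Thus $C_1$ is the least eigenvalue of $\Ric$. With $R$ the scalar curvature, $C_{n-1}=\frac12R$ and $C_{n-2}=\frac12R-\max\sec$.
\end{definition}

Xu \cite{Xu} asked whether $C_m\ge1$ bounds $\UW_{m-1}$. He proved this for simply connected manifolds with $m=2$ and $n\le5$, and gave counterexamples for $m=2$ and $n\ge6$. The examples of Chen--Hong \cite{CH} give a negative answer for $6\le n\le7$ and $2\le m\le n-3$ (see Section \ref{examples}). Antonelli \cite{Ant} obtained volume and width estimates under an additional lower Ricci bound. Without such a bound, the case $m=n-2\ge3$ has remained open. On the topological side there is the following conjecture.

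\begin{conjecture}[Mazurowski--Wang--Yao \cite{MWY}]\label{conj}
Let $M^n$ be closed, $3\le n\le7$, and suppose that its universal cover satisfies $H_k(\widetilde M;\mathbb Z)=0$ for all $k>n-m$. Then $M$ has no metric with $C_m>0$.
\end{conjecture}

The conjecture is proved in \cite{MWY} for $m=1$, for $n\le5$, and for $n=6$, $m\le4$. For $m=n-1$ it is the aspherical conjecture. These results do not cover $(n,m)=(7,5)$.

This paper treats the case $m=n-2$ of both problems. Our main result needs no hypothesis besides the curvature bound.

\begin{theorem}\label{main}
Let $3\le n\le7$ and let $(M^n,g)$ be complete with $C_{n-2}\ge1$. Let $\Phi:M\to\mH$ be a $1$-Lipschitz map to a real Hilbert space and let $A\subset M$ be compact. Then there are a finite polyhedron $\Pi\subset\mH$ of dimension at most $n-3$ and a continuous map $F:A\to\Pi$ with
\[
|F-\Phi|\le 9n\quad\text{on }A.
\]
\end{theorem}

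A finitely generated group \emph{coarsely embeds} into $\mH$ if it has a Lipschitz map $\Phi$ to $\mH$ such that $|\Phi(x)-\Phi(y)|\to\infty$ uniformly as $d(x,y)\to\infty$.

\begin{theorem}\label{topology}
Let $M^n$ be closed and connected, $3\le n\le7$, with $C_{n-2}>0$. If $\pi_1(M)$ coarsely embeds into a Hilbert space, then $H_k(\widetilde M;\mathbb Z)\ne0$ for some $k\ge3$. In particular, Conjecture \ref{conj} holds for $(n,m)=(7,5)$ for all such fundamental groups.
\end{theorem}

This class contains all amenable groups, all hyperbolic groups and, more generally, all groups with property A \cite{Yu}. It also contains all finitely generated linear groups \cite{GHW}. Many of its members have infinite asymptotic dimension. The first groups outside the class were Gromov's random groups containing expanders \cite{Gro03}.

\begin{theorem}\label{log}
There is an absolute constant $C$ with the following property. If $M^n$ is closed and connected, $3\le n\le7$, $C_{n-2}\ge1$, and $M$ is covered by $N\ge2$ balls of radius $1$, then $\UW_{n-3}(M)\le C\log N$.
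\end{theorem}

\subsection{Idea of proof}
The recursion theorem of Chen--Hong \cite[Section 2]{CH} passes a spectral inequality for $-k\Delta+C_m$ to one for $-\frac4{4-k}\Delta+C_{m-1}$ on a weighted minimizer. It requires $D(n,m)\ge\frac{k-1}k$ for an explicit constant $D(n,m)$. The value $k=2$ is a fixed point of the recursion, and $D(n,n-2)=\frac12$ in every dimension. So for $m=n-2$ the recursion can be repeated indefinitely.

We apply it to graphs in $M\times\R$. Such a step keeps the dimension and replaces $g$ by $g+du^2$. Using one graph for each coordinate of $\Phi$, we enlarge the metric until $\Phi$ is close to a map $v$ that varies as slowly as we please. There is no bound on the number of coordinates, so the total loss of curvature must be independent of it. We achieve this by letting the mean curvature of the $i$-th graph depend on the Hilbert norm of the error made so far (Proposition \ref{stretch}).

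We then use the recursion to lower the dimension. A very tall graph contains a long cylinder $\Sigma\times[-T,T]$, and $\Sigma$ inherits the spectral inequality. After $n-2$ such steps no slice can be left. This lets us push $v$ off every cell of dimension at least $n-2$ of a fine grid. Figure \ref{figure} summarizes the argument.

\begin{figure}[htbp]
\[
\begin{array}{c|c}
\hline
\text{Manifold}&\text{Curvature}\\ \hline
(M^n,g)&\mC\ge1\\
\Downarrow\ \text{graphs}&\\
(M^n,\ g+du_1^2+\dots+du_N^2)&-2\Delta+\mC\ge\frac12\\
\Downarrow\ \text{cylinder}&\\
\Sigma^{n-1}&-2\Delta+\mC>0\\
\vdots&\vdots\\
\Sigma^{2}=\emptyset&\mC\le0\ \text{on any surface}\\ \hline
\end{array}
\]
\caption{Here $\mC=\frac12R-\max\{0,\max\sec\}$.}\label{figure}
\end{figure}

\subsection{A comparison with the scalar curvature case}
The curvature identity for graphs goes back to Schoen--Yau \cite{SY}. The following ideas are taken from \cite{OAIa,OAIb}: to enlarge the metric by many graphs while keeping the weighted volume fixed, to pay for the losses with the trace of the inverse metric, and to insert cylinders afterwards. The square completions there draw on the second fundamental form of the graph. For $C_{n-2}$ this term is not available, because the Gauss equation for the sectional curvature can consume all of it. The new ingredient here is a stretching estimate that does not use the second fundamental form at all. Changing a metric slowly along a cylinder is a device of Gromov--Lawson \cite{GL}. Coarse embeddings into Hilbert space were used by Yu \cite{Yu} in index theory; we use no spin structure.

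\subsection{Final remark}
Our results fall short of a complete solution of either problem. We do not prove Conjecture \ref{conj} for $(7,5)$ and arbitrary fundamental groups, and we do not remove the logarithm in Theorem \ref{log}. Both would follow from Theorem \ref{main} with $\ell^\infty$ in place of $\mH$. The restriction $n\le7$ is used only for the regularity of the hypersurface in Lemma \ref{cylinder}.

\vskip.2cm
Section \ref{section2} contains the recursion for graphs and cylinders. In Section \ref{section3} we prove Theorem \ref{main}. In Section \ref{section4} we deduce Theorems \ref{topology} and \ref{log} and discuss sharpness.

\section{Recursion along graphs and cylinders}\label{section2}

Closed manifolds may be disconnected or empty in Sections \ref{section2} and \ref{section3}.

\begin{definition}
Let $(X^d,g)$ be a Riemannian manifold. Let $K^+_g(p)$ be the maximum of $0$ and the sectional curvatures at $p$. For a smooth function $w>0$, set
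\[
\mC_g=\tfrac12R_g-K_g^+,\qquad \mS(g,w)=\mC_g-2\frac{\Delta w}{w}.
\]
If $X$ is closed and $P$ is a continuous function on $X$, set
\[
\lambda(g,P)=\inf_{\varphi\ne0}\frac{\int_X2|\nabla\varphi|^2+(\mC_g+P)\varphi^2}{\int_X\varphi^2},
\]
with $\lambda=+\infty$ if $X$ is empty.
\end{definition}

The potential $P$ will only serve to localize. We record three facts about $\mC$.
\begin{itemize}
\item If $d\ge3$ and $C_{d-2}>0$, then some sectional curvature is positive at each point, so $\mC_g=C_{d-2}$.
\item If $d\le2$, then $\mC_g\le0$.
\item On $X\times\R$ we have $\mC_{g+dz^2}=\mC_g$.
\end{itemize}
Integration by parts shows that $\mS(g,w)+P\ge a$ implies $\lambda(g,P)\ge a$. Conversely, for every $\delta>0$ there is a smooth $w>0$ with
\begin{equation}\label{weight}
\mS(g,w)+P\ge\lambda(g,P)-\delta.
\end{equation}
To see this, approximate $\mC_g+P$ uniformly by a smooth potential and take a first eigenfunction on each component.

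Given $w$ and a smooth function $u$, write $\Div_wY=w^{-2}\Div(w^2Y)$ and
\[
W=\sqrt{1+|\nabla u|^2},\qquad V_u=\frac{\nabla u}{W},\qquad g_u=g+du^2,\qquad w_u=wW^{-1/2}.
\]
The next statement is the case $k=2$ of the recursion of \cite{CH}, in pointwise form and for a graph of arbitrary weighted mean curvature.

\begin{theorem}\label{recursion}
With $h=\Div_wV_u$, we have
\[
\mS(g_u,w_u)\ge\mS(g,w)+\tfrac12h^2+V_u(h).
\]
\end{theorem}

\begin{proof}
Identify $X$ with the graph $\Gamma$ of $u$ in $X\times\R$, whose induced metric is $g_u$. Extend $h$ and $\phi=2\log w$ constantly in the $\R$-direction. Put $\nu=(\nabla u,-1)/W$ and $\Theta=1/W$. Let $B=\nabla\nu$ be the second fundamental form of $\Gamma$ and $H$ its trace.

Every vertical translate of $\Gamma$ satisfies $H+\partial_\nu\phi=h$, and downward translation has normal speed $\Theta$. The variation formula for the weighted mean curvature therefore gives
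\begin{equation}\label{jacobi}
-\frac{\Delta_\Gamma\Theta+\langle\nabla^\Gamma\phi,\nabla^\Gamma\Theta\rangle}{\Theta}
=|B|^2+\Ric(\nu,\nu)-\nabla^2\phi(\nu,\nu)+V_u(h).
\end{equation}
Let $\mathcal D=R_g-2\Delta\phi-|\nabla\phi|^2$, so that $2\mS(g,w)=\mathcal D-2K_g^+$. Since $w_u^2=e^\phi\Theta$, the corresponding quantity for $(g_u,w_u)$ is
\[
\mathcal D'=R_\Gamma-2\Delta_\Gamma\phi-|\nabla^\Gamma\phi|^2
-2\frac{\Delta_\Gamma\Theta+\langle\nabla^\Gamma\phi,\nabla^\Gamma\Theta\rangle}{\Theta}+|\nabla^\Gamma\log\Theta|^2 .
\]
We insert \eqref{jacobi} and the identities
\begin{gather*}
R_\Gamma=R_g-2\Ric(\nu,\nu)+H^2-|B|^2,\\
\Delta_\Gamma\phi=\Delta\phi-\nabla^2\phi(\nu,\nu)-H\partial_\nu\phi,\qquad
|\nabla^\Gamma\phi|^2=|\nabla\phi|^2-(\partial_\nu\phi)^2 .
\end{gather*}
This yields
\[
\mathcal D'=\mathcal D+h^2+|B|^2+2V_u(h)+|\nabla^\Gamma\log\Theta|^2.
\]
For a plane $\sigma\subset T\Gamma$, the Gauss equation gives
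\[
\sec_\Gamma(\sigma)=\sec_{X\times\R}(\sigma)+\det(B|_\sigma)\le K_g^++\tfrac12|B|^2.
\]
Hence $2K^+_{g_u}\le2K_g^++|B|^2$, and the theorem follows.
\end{proof}

The following existence result is standard (compare \cite{SY,OAIb}).

\begin{lemma}\label{existence}
Let $X$ be closed and let $p\in C^\infty(X\times\R)$ satisfy $\partial_zp\ge c>0$. Then
\begin{equation}\label{graph}
\Div_wV_u=p(x,u)
\end{equation}
has a unique smooth solution. It depends smoothly on any parameters in $p$. If $\Div_wV_{u_+}\le p(x,u_+)$ and $\Div_wV_{u_-}\ge p(x,u_-)$, then $u_-\le u\le u_+$.
\end{lemma}

\begin{proof}
The comparison statement, and hence uniqueness, follows from the maximum principle. For existence, use the continuity method along $(1-t)z+tp$. Comparison with constants bounds $|u|$.

At a minimum of $\Theta$, equation \eqref{jacobi} gives $V_u(h)\le C$. On the other hand,
\[
V_u(h)=(W-W^{-1})\,\partial_zp+\langle V_u,\nabla_xp\rangle .
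\]
So $W$ is bounded, uniformly along the path. The equation is then uniformly elliptic, and the De Giorgi--Nash and Schauder estimates \cite{GT} bound all derivatives. The linearized operator has negative zeroth order coefficient and is therefore invertible. This gives openness and smooth dependence.
\end{proof}

Letting the height of the graph tend to infinity, we obtain the recursion that lowers the dimension.

\begin{lemma}\label{cylinder}
Let $(X^d,g)$ be closed with $1\le d\le7$, and let $P$ be continuous. Let $f$ be smooth with $|\nabla f|\le\delta$, where $0<\delta\le\frac1{14}$. Then there are a closed, possibly empty, hypersurface $\Sigma\subset\{|f|<\frac12\}$ with induced metric $\gamma$, and smooth functions $u_j$ on $X$, with the following properties.
\begin{enumerate}
\item The metric $g$ is joined to $g_j=g+du_j^2$ by a smooth path of metrics $\bar g\ge g$ with $\lambda(\bar g,P)\ge\lambda(g,P)-8\delta$.
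\item For each $T>0$ and all large $j$, we have $\pm u_j>T$ on $\{\pm f\ge\frac12\}$, and there is a diffeomorphism
\[
\iota_j:\Sigma\times[-T,T]\to\{|u_j|\le T\}\quad\text{with}\quad u_j(\iota_j(x,z))=z.
\]
The maps $\iota_j$ converge smoothly to $(x,z)\mapsto x$. In particular $\iota_j^*g_j\to\gamma+dz^2$ smoothly.
\item $\lambda(\gamma,P|_\Sigma)\ge\lambda(g,P)-8\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $w$ as in \eqref{weight}. All perimeters and integrals in Claims 1 and 2 carry the weight $w^2$. Choose open sets $\Omega_\pm$ with smooth boundary such that
\[
\{\pm f\ge\tfrac12\}\subset\Omega_\pm\subset\{\pm f>\tfrac14\}.
\]
Choose vector fields $Y_\pm$ with $|Y_\pm|\le1$ that extend their outer unit normals, and fix $\Lambda>\max|\Div_wY_\pm|$. By modifying $\tan(2\pi y)$ near its poles, we find a smooth odd function $q:\R\to\R$ with
\[
1\le q'\le7(1+q^2),\qquad q(\tfrac14)\ge\Lambda .
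\]

For $L>0$ and $t\in[0,1]$, let $u_{L,t}$ solve \eqref{graph} with $p=q(z/L-tf)$. Then $u_{L,0}=0$. For $u=u_{L,t}$ and $h=q(u/L-tf)$ we have $V_u(u)\ge0$ and $|V_u|\le1$, so
\[
\tfrac12h^2+V_u(h)\ge\tfrac12h^2-7\delta(1+h^2)\ge-7\delta.
\]
By Theorem \ref{recursion}, the path $g+du_{L,t}^2$ has the properties in (i). We will take $u_j=u_{L_j,1}-j$ for suitable $L_j$.

\vskip.2cm
\textbf{Claim 1:} The $L_j$ can be chosen so that the subgraphs $\{z<u_j\}$ converge in $L^1_{\rm loc}$ to $E\times\R$, where $E\subset X$ minimizes $\operatorname{Per}(E)+\int_Eq(-f)$.
\vskip.1cm
Let $u=u_{L,1}$ and $p=q(z/L-f)$. The unit vector field $(-\nabla u,1)/W$ on $X\times\R$ has weighted divergence $-p(x,u(x))$, and $p$ is increasing in $z$. By the divergence theorem, the subgraph $E_L$ of $u$ minimizes $\operatorname{Per}(\cdot)+\int p$ under compact perturbations.

Along a sequence $L\to\infty$, the sets $E_L$ converge to a minimizer $E_\infty$ of the same functional with $p$ replaced by $q(-f)$. The indicator function of $E_\infty$ is nonincreasing in $z$. Hence the translates of $E_\infty$ by $-j$ converge to a cylinder $E\times\R$, which is again a minimizer. A diagonal choice of $L_j\ge j^2$ gives the stated convergence. Finally, $E$ is a minimizer in $X$. Otherwise we could replace it by a better set over a long interval, at the bounded cost of two horizontal caps.

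\vskip.2cm
\textbf{Claim 2:} Up to null sets, $\Omega_+\subset E$ and $\Omega_-\cap E=\emptyset$.
\vskip.1cm
Replacing $E$ by $E\cup\Omega_+$ changes the functional by at most
\[
\int_{\Omega_+\setminus E}\big(\Div_wY_++q(-f)\big),
\]
and the integrand is negative. The second assertion follows in the same way by comparison with $E\setminus\Omega_-$.

\vskip.2cm
Since $d\le7$, the boundary $\Sigma=\partial E$ is smooth, and Claim 2 gives $\Sigma\subset\{|f|<\frac12\}$. The subgraphs of the $u_j$ are almost minimizing with locally uniform constants, and their limit has smooth boundary. So the graphs converge to $\Sigma\times\R$ locally in the Hausdorff sense, and as normal graphs in $C^{1,\alpha}$ (see \cite[Part III]{Mag}). Their weighted mean curvatures are $q((z+j)/L_j-f)$, and these functions converge smoothly. Hence the convergence of the graphs is smooth. The normals of $\Sigma\times\R$ are horizontal, so the normal graph parametrization preserves $z$. This proves (ii).

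For (iii), test $\lambda(g_j,P)$ with $\varphi(x)\cos(\pi z/2T)$ on $\{|u_j|\le T\}$, extended by zero. Let $j\to\infty$ and then $T\to\infty$.
\end{proof}

\section{Width theorem}\label{section3}

We write $\Lip_g$ for the supremum of the local Lipschitz constants of the coordinate functions of a map. The first result holds in every dimension, and its constants do not depend on $N$.

\begin{proposition}\label{stretch}
Let $(X^n,g)$ be closed with $n\ge2$, let $w>0$ and $\Phi:X\to\R^N$ be smooth, and let $L\ge3N$. Then there are a smooth map $v:X\to\R^N$ and a smooth $\hat w>0$ such that $|v-\Phi|<8n$, and the metric $\hat g=g+L^2\sum_idv_i^2$ satisfies
\[
\mS(\hat g,\hat w)\ge\mS(g,w)-\tfrac12
\]
at every point where the operator norm of $d\Phi$ with respect to $g$ is at most $1$.
\end{proposition}

\begin{proof}
Put $r=8n$. For $0\le\rho<r^2$, define
\[
\tau(\rho)=\frac{r^2}{r^2-\rho},\qquad\psi(\rho)=\frac{16n}{r^2}\,\tau(\rho)^2 .
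\]
Then
\begin{equation}\label{psi}
\frac{\psi'}{\psi}=\frac{2\tau}{r^2},\qquad\int_0^\rho\psi^2=\frac{256n^2}{3r^2}\big(\tau(\rho)^3-1\big).
\end{equation}

\vskip.1cm
\textbf{Claim 1:} Starting from $(g_0,w_0)=(g,w)$ and $\rho_0=0$, we can find smooth functions $u_1,\dots,u_N$ with the following property. Set
\[
v_i=u_i/L,\qquad y_i=v_i-\Phi_i,\qquad\rho_i=\rho_{i-1}+y_i^2,
\]
and let $V_i$ and $(g_i,w_i)$ be the vector field and the pair obtained from $(g_{i-1},w_{i-1})$ and $u_i$ as in Theorem \ref{recursion}. Then $\rho_i<r^2$ and
\[
h_i:=\Div_{w_{i-1}}V_i=\psi(\rho_i)\,y_i ,
\]
where the divergence is taken in $g_{i-1}$.
\vskip.1cm
Suppose that $\rho_{i-1}<r^2$ on $X$. Consider $p=\psi(\rho_{i-1}+y^2)\,y$ with $y=z/L-\Phi_i$. Where it is defined, $\partial_zp>0$. The functions
\[
u_\pm=L\Big(\Phi_i\pm\theta\sqrt{r^2-\rho_{i-1}}\Big),\qquad0<\theta<1,
\]
are bounded in $C^2$ independently of $\theta$, while $p(x,u_\pm)\to\pm\infty$ uniformly as $\theta\to1$. So they are barriers when $\theta$ is close to $1$. Extend $p$ from $\{u_-\le z\le u_+\}$ to $X\times\R$ with $\partial_zp$ bounded below by a positive constant. Lemma \ref{existence} gives a solution $u_i$ between $u_-$ and $u_+$. This proves the claim.

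\vskip.2cm
We take $(\hat g,\hat w)=(g_N,w_N)$. Then $|v-\Phi|^2=\rho_N<r^2$. Fix a point at which $|d\Phi|\le1$, and put $s_i=|V_i|_g$ and $b_i=s_i+\sqrt N/L$.

\vskip.2cm
\textbf{Claim 2:} We have $\sum_ib_i^2\le2n$ and $\sum_i|V_i(\Phi_i)|\le n$.
\vskip.1cm
The inverse metrics satisfy $g_i^{-1}=g_{i-1}^{-1}-V_i\otimes V_i$. Summing over $i$ and taking the trace with $g$ gives $\sum_is_i^2\le n$. Hence
\[
\sum_ib_i^2\le(\sqrt n+N/L)^2\le2n.
\]
Since $d\Phi$ has rank at most $n$, we also have $\sum_i|d\Phi_i|_g^2\le n$. The second inequality now follows from Cauchy--Schwarz.

\vskip.2cm
\textbf{Claim 3:} We have $\sum_i\big(h_i^2+2V_i(h_i)\big)\ge-1$.
\vskip.1cm
Write $\psi_i$, $\psi_i'$, $\tau_i$ for the values at $\rho_i$. Differentiating $h_i$ gives
\begin{align*}
V_i(h_i)={}&(\psi_i+2\psi_i'y_i^2)V_i(v_i)-\psi_iV_i(\Phi_i)\\
&+2\psi_i'y_i\Big(\sum_{j<i}y_jV_i(v_j)-\sum_{j\le i}y_jV_i(\Phi_j)\Big).
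\end{align*}
The first term is nonnegative because $V_i(u_i)\ge0$. For $j<i$ we have $g_{i-1}\ge L^2dv_j^2$ and $|V_i|_{g_{i-1}}\le1$, so $|V_i(v_j)|\le1/L$. Moreover $|d\Phi(V_i)|\le s_i$. Since $\sum_{j\le i}y_j^2<r^2$, the last parenthesis is at most $rb_i$ in absolute value. By \eqref{psi},
\begin{align*}
h_i^2+2V_i(h_i)&\ge\psi_i^2y_i^2-2\psi_i|V_i(\Phi_i)|-\frac{8\tau_ib_i}{r}\,\psi_i|y_i|\\
&\ge\tfrac12\psi_i^2y_i^2-2\psi_i|V_i(\Phi_i)|-\frac{32\tau_i^2b_i^2}{r^2}.
\end{align*}
Since $\psi$ is increasing and $y_i^2=\rho_i-\rho_{i-1}$, we have $\sum_i\psi_i^2y_i^2\ge\int_0^{\rho_N}\psi^2$. Let $\tau=\tau_N\ge\tau_i$. Using \eqref{psi}, Claim 2 and $n\ge2$, we obtain
\begin{align*}
\sum_i\big(h_i^2+2V_i(h_i)\big)&\ge\frac1{r^2}\Big(\frac{128n^2}3(\tau^3-1)-32n^2\tau^2-64n\tau^2\Big)\\
&\ge\frac{n^2}{r^2}\Big(\frac{128}3(\tau^3-1)-64\tau^2\Big).
\end{align*}
The last expression is increasing in $\tau\ge1$, and at $\tau=1$ it equals $-64n^2/r^2=-1$. This proves the claim.

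\vskip.2cm
The proposition follows from Claim 3 and $N$ applications of Theorem \ref{recursion}.
\end{proof}

Next we show that a slowly varying map to $\R^k$, $k\ge\dim X-2$, can be moved off a cube while remaining slowly varying. The path of metrics in the statement is needed for the induction. Let $I=[-1,1]$.

\begin{proposition}\label{avoid}
For each integer $k\ge0$ and each $0<\eta<\frac12$ there is $\varepsilon=\varepsilon(k,\eta)>0$ with the following property. Let $(X^d,g)$ be closed with $d\le\min\{7,k+2\}$. Let $P$ be continuous with $\lambda(g,P)>\eta$. Let $G:X\to\R^k$ satisfy $\Lip_gG\le\varepsilon$, and suppose that $P=0$ on $G^{-1}(I^k)$. Then there are a smooth path of metrics $g^s$, $s\in[0,1]$, with $g^0=g$, and a map $\omega:X\to\partial I^k$ such that
\begin{enumerate}
\item $g^s\ge(1-\eta)g$ and $\lambda(g^s,P)\ge\lambda(g,P)-\eta$ for all $s$;
\item $\Lip_{g^1}\omega\le\eta$;
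\item $\omega_i=\pm1$ wherever $\pm G_i\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa:\R\to I$ be the nearest point projection. We use induction on $k$.

If $k=0$, then $P\equiv0$ and $d\le2$, so $\mC_g\le0$. The test function $1$ shows that $X$ is empty, and there is nothing to prove. If $d=0$, then $P>0$ everywhere, so $G$ misses $I^k$ and we take $\omega_i=\kappa(G_i)$.

Now let $k,d\ge1$. Put $\lambda_0=\lambda(g,P)$ and $\eta'=\eta/8$, and choose $\varepsilon$ with
\[
16\varepsilon\le\eta',\qquad2\varepsilon\le\varepsilon(k-1,\eta').
\]
Choose a smooth $f$ with $|f-G_k|\le\frac14$ and $|\nabla f|\le2\varepsilon$. Lemma \ref{cylinder} with $\delta=2\varepsilon$ gives $\Sigma$, $\gamma$, $u_j$ and $g_j$. We have $|G_k|<1$ on $\Sigma$ and $\lambda(\gamma,P|_\Sigma)\ge\lambda_0-\eta'>\eta'$. So the induction hypothesis, with $\eta'$ in place of $\eta$, applies to the map $(2G_1,\dots,2G_{k-1})$ on $\Sigma$. It gives a path $\gamma^s$ and a map $\hat\omega:\Sigma\to\partial I^{k-1}$ such that
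\begin{equation}\label{inductive}
\gamma^s\ge(1-\eta')\gamma,\qquad\lambda(\gamma^s,P|_\Sigma)\ge\lambda_0-2\eta',\qquad\Lip_{\gamma^1}\hat\omega\le\eta',
\end{equation}
and $\hat\omega_i=\pm1$ wherever $\pm G_i\ge\frac12$ on $\Sigma$.

Below we first choose $T$ large, and then $j$ large depending on $T$. We use $\iota_j$ to identify $S=\{|u_j|\le5T\}$ with $\Sigma\times[-5T,5T]$. Fix a smooth $\alpha:\R\to[0,1]$ equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$. For $\theta\in[0,1]$, define
\[
g_{j,\theta}=g_j+\gamma^{\theta\alpha(z/T)}-\gamma\quad\text{on }S,\qquad g_{j,\theta}=g_j\quad\text{on }X\setminus S.
\]
As $j\to\infty$, these tensors converge smoothly on $\Sigma\times[-5T,5T]$, uniformly in $\theta$, to
\[
\bar g_\theta=\gamma^{\theta\alpha(z/T)}+dz^2 .
\]
By \eqref{inductive}, they are metrics for large $j$, and $g_{j,\theta}\ge(1-2\eta')g_j\ge(1-\eta)g$.

\vskip.2cm
\textbf{Claim 1:} $\lambda(g_{j,\theta},P)\ge\lambda_0-\eta$ for all $\theta$.
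\vskip.1cm
The curvature tensor of $\bar g_\theta$ at height $z$ differs by $O(1/T)$ from that of the product of $\gamma^{\theta\alpha(z/T)}$ with a line. Hence
\[
\mC_{\bar g_\theta}=\mC_{\gamma^{\theta\alpha(z/T)}}+O(1/T).
\]
Applying \eqref{inductive} on each slice, we see that the first Dirichlet eigenvalue of $-2\Delta+\mC_{\bar g_\theta}+P|_\Sigma$ on $\Sigma\times[-5T,5T]$ is at least $\lambda_0-2\eta'-O(1/T)$. For fixed $T$, this eigenvalue is continuous under $C^2$ convergence of the metric and uniform convergence of the potential. So the quadratic form $Q$ of $-2\Delta+\mC_{g_{j,\theta}}+P$ satisfies
\begin{equation}\label{local}
Q(\varphi)\ge(\lambda_0-3\eta')\int\varphi^2
\end{equation}
for all $\varphi$ supported in $S$. By Lemma \ref{cylinder}(i), it also satisfies \eqref{local} for all $\varphi$ supported in $\{|u_j|\ge3T\}$, where $g_{j,\theta}=g_j$.

Let $\vartheta$ be a function of $u_j$ that equals $0$ for $|u_j|\le3T$, equals $\pi/2$ for $|u_j|\ge4T$, and has gradient $O(1/T)$. For every $\varphi$,
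\[
Q(\varphi)=Q(\varphi\cos\vartheta)+Q(\varphi\sin\vartheta)-2\int|\nabla\vartheta|^2\varphi^2 .
\]
Together with \eqref{local}, this proves the claim.

\vskip.2cm
Let $g^s$ be the path in Lemma \ref{cylinder}(i) followed by $\theta\mapsto g_{j,\theta}$, reparametrized to be smooth. Then (i) holds, and $g^1=g_{j,1}$.

Let $\beta$ be the function of $u_j$ that equals $1$ for $|u_j|\le T$, equals $0$ for $|u_j|\ge2T$, and is linear in $|u_j|$ in between. Regard $\hat\omega$ as a map on $S$ independent of $z$, and define
\[
\omega_k=\kappa(u_j/T),\qquad\omega_i=(1-\beta)\,\kappa(G_i)+\beta\,\hat\omega_i\quad(i<k).
\]

\vskip.1cm
\textbf{Claim 2:} The map $\omega$ takes values in $\partial I^k$ and satisfies (ii) and (iii).
\vskip.1cm
All coordinates lie in $I$. Where $|u_j|\ge T$ we have $|\omega_k|=1$. Elsewhere $(\omega_1,\dots,\omega_{k-1})=\hat\omega\in\partial I^{k-1}$. So $\omega\in\partial I^k$.

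On the support of $\beta$, the metric $g^1$ is close to $\gamma^1+dz^2$, and everywhere $g^1\ge\frac12g$. Therefore
\[
\Lip_{g^1}\omega\le2\varepsilon+2\eta'+4/T\le\eta.
\]

For $i=k$, property (iii) follows from Lemma \ref{cylinder}(ii), because $\pm G_k\ge1$ implies $\pm f\ge\frac12$. Let $i<k$, and suppose that $\pm G_i\ge1$ at a point. Then $\kappa(G_i)=\pm1$ there, which suffices if the point is outside $S$. If the point is $\iota_j(x,z)$, then $\pm G_i(x)\ge\frac12$ since $j$ is large. So $\hat\omega_i(x)=\pm1$ as well.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Phi(A)$ is compact, there is a finite-dimensional subspace $\R^N\subset\mH$ such that orthogonal projection moves $\Phi(A)$ by at most $\frac14$. Compose this projection with the nearest point projection onto a large ball. We obtain a $1$-Lipschitz map $\Phi':M\to\R^N$ and a number $b$ with $|\Phi'|\le b$ on $M$ and $|\Phi'-\Phi|\le\frac14$ on $A$.

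Let $\mK$ be a finite part of a cubical grid in $\R^N$ that covers the ball of radius $b+9n$, has the origin as a vertex, and has cubes of diameter at most $\frac14$. List its cells of dimension at least $n-2$ as $c_1,\dots,c_J$, in order of nonincreasing dimension. We may assume $N\ge n$, so that $J\ge1$. Let $\mK_i$ be obtained from $\mK$ by deleting the interiors of $c_1,\dots,c_i$. Then $\mK_J$ is the $(n-3)$-skeleton.

\vskip.2cm
\textbf{Claim 1:} There are numbers $\varepsilon_0,\dots,\varepsilon_J>0$, depending only on $\mK$ and $n$, with the following property. Let $(X^n,\bar g)$ be closed, let $P$ be continuous with $\lambda(\bar g,P)\ge\frac14$, and let $F:X\to\mK_{i-1}$ satisfy $\Lip_{\bar g}F\le\varepsilon_{i-1}$ and $F=0$ on $\{P\ne0\}$. Then there are a metric $\bar g'$ and a map $F':X\to\mK_i$ with
\[
\lambda(\bar g',P)\ge\lambda(\bar g,P)-\frac1{8J},\qquad\Lip_{\bar g'}F'\le\varepsilon_i,
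\]
such that $F'(x)$ lies in the smallest closed cell containing $F(x)$, for every $x$.
\vskip.1cm
Set $\varepsilon_J=1$ and suppose that $\varepsilon_i$ has been chosen. Let $c=c_i$ and $k=\dim c\ge n-2\geq1$. Let $G:X\to\R^k$ be $F$ followed by the coordinate projection parallel to $c$, translated and scaled so that $c$ corresponds to $[-3,3]^k$. The origin projects to a grid vertex, which lies outside $I^k$. Hence $P=0$ on $G^{-1}(I^k)$.

Let $\eta\le\frac1{8J}$. If $\varepsilon_{i-1}$ is small in terms of $\eta$ and $\mK$, then Proposition \ref{avoid} gives $\bar g'=g^1$ and $\omega$. Fix a Lipschitz function $\zeta:\R^k\to[0,1]$ equal to $1$ on $I^k$ and to $0$ outside $(-2,2)^k$. On $F^{-1}(c)$, set
\[
\tilde G=(1-\zeta(G))\,G+\zeta(G)\,\omega .
\]
Where $|G|_\infty\le1$ we have $\tilde G=\omega$. Where $\pm G_l\ge1$ for some $l$, property (iii) gives $\pm\tilde G_l\ge1$. Thus $|\tilde G|_\infty\ge1$ everywhere.

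Define $F'=3\tilde G/|\tilde G|_\infty\in\partial c$ on $F^{-1}(c)$, and $F'=F$ elsewhere. The cell $c$ is maximal in $\mK_{i-1}$, and $\tilde G=G$ where $|G|_\infty\ge2$. So $F'$ is Lipschitz, it agrees with $F$ off the preimage of the interior of $c$, and
\[
\Lip_{\bar g'}F'\le C(\mK)(\varepsilon_{i-1}+\eta).
\]
It remains to choose first $\eta$ and then $\varepsilon_{i-1}$ small enough.

\vskip.2cm
\textbf{Claim 2:} There are a closed manifold $(X^n,\hat g)$ containing $A$, a continuous function $P$ with $\lambda(\hat g,P)\ge\frac12$, and a map $F_0:X\to\mK$ such that $\Lip_{\hat g}F_0\le\varepsilon_0$, $F_0=0$ on $\{P\ne0\}$, and $|F_0-\Phi|\le8n+\frac12$ on $A$.
\vskip.1cm
Let $D=2(b+9n)/\varepsilon_0$, and let $U$ be the open $D$-neighborhood of $A$. Its closure is compact because $M$ is complete. Near $\overline U$, approximate $\Phi'$ within $\frac14$ by a smooth map $\Phi''$ with $|d\Phi''|\le1$. Let $X$ be the double of a compact smooth domain containing $\overline U$ in its interior, and extend $g$ and $\Phi''$ smoothly from a neighborhood of $\overline U$ to $X$. If $M$ is closed, take $X=M$.

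Apply Proposition \ref{stretch} to $\Phi''$ with $w=1$ and $L=\max\{3N,2/\varepsilon_0\}$. On $U$ we have $\mS(g,1)=C_{n-2}\ge1$, so $\mS(\hat g,\hat w)\ge\frac12$ there. Set
\[
P=\max\{0,\tfrac12-\mS(\hat g,\hat w)\}.
\]
Then $P=0$ on $U$ and $\lambda(\hat g,P)\ge\frac12$.

Let $\chi=1-d_g(\cdot,A)/D$ on $U$ and $\chi=0$ elsewhere, and put $F_0=\chi v$. On $U$ we have $|v|\le b+9n$. Since $\hat g\ge g$,
\[
\Lip_{\hat g}F_0\le\frac1L+\frac{b+9n}D\le\varepsilon_0.
\]
Finally, $F_0=0$ outside $U$ and $F_0=v$ on $A$. This proves the claim.

\vskip.2cm
Starting from Claim 2, we apply Claim 1 for $i=1,\dots,J$. The eigenvalue stays at least $\frac38$. The origin is a vertex, so each new map still vanishes on $\{P\ne0\}$. We obtain $F:X\to\mK_J$ such that $F(x)$ and $F_0(x)$ lie in a common cube for every $x$. Hence $|F-\Phi|\le8n+\frac34\le9n$ on $A$.
\end{proof}

\section{Applications and examples}\label{section4}

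\subsection{Homology of the universal cover}

\begin{proof}[Proof of Theorem \ref{topology}]
Rescale so that $C_{n-2}\ge1$, and suppose that $H_k(\widetilde M;\mathbb Z)=0$ for all $k\ge3$. Then for every $r$ there is $\varrho(r)$ such that each $k$-cycle, $3\le k\le n$, with support of diameter at most $r$ bounds in the $\varrho(r)$-neighborhood of its support. This follows from cocompactness and the finite generation of the homology of finite subcomplexes (see \cite[Section 2]{MWY}).

Lift a triangulation of $M$ to $\widetilde M$. The coarse embedding of $\pi_1(M)$ gives a coarse embedding of the vertex set, which we extend affinely over simplices. After scaling the target, we obtain a $1$-Lipschitz map $\Phi:\widetilde M\to\mH$ and a number $D$ such that
\[
|\Phi(x)-\Phi(y)|\le18n+1\quad\Longrightarrow\quad d(x,y)\le D.
\]
Define $r_{n-2}=0$ and $r_j=r_{j+1}+\varrho(D+2r_{j+1})$ for $j=n-3,\dots,0$.

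Fix $p\in\widetilde M$, and let $A$ be a finite union of $n$-simplices containing $B(p,r_0+D+2)$. Take $F:A\to\Pi$ from Theorem \ref{main}. Triangulate $\Pi$ so that the open stars of its vertices have diameter at most $1$. Let $U_i$ be the preimage of the open star of the vertex $i$. Each $U_i$ has diameter at most $D$. After subdividing $A$, there is a simplicial map $f:A\to\Pi$ such that the closed star of each vertex $x$ of $A$ lies in $U_{f(x)}$.

Let $Z$ be the sum of the coherently oriented $n$-simplices of $A$. It represents a generator of $H_n(\widetilde M,\widetilde M\setminus\{p\})\cong\mathbb Z$. Let $\mathcal V$ be the set of vertices $i$ for which $U_i$ meets $B(p,r_0+1)$. Let $C^*$ be the group of cochains on $\Pi$ spanned by the duals $\sigma^*$ of simplices $\sigma$ with at least one vertex in $\mathcal V$. It is preserved by the coboundary $\delta$, and $C^j=0$ for $j\ge n-2$.

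Order the vertices of $A$, and define $\Psi(a)=\pm Z\frown f^*a$ for $a\in C^j$. The $(n-j)$-chain $\Psi(\sigma^*)$ is supported in $U_i$ for every vertex $i$ of $\sigma$. If $i\in\mathcal V$, then $U_i$ misses $\partial Z$. So, with signs depending only on $j$ and the sign $+$ for $j=0$, we have $\partial\Psi=\Psi\delta$ on $C^*$.

We construct homomorphisms $\mathfrak b:C^j\to C_{n-j+1}(\widetilde M)$, by descending induction on $j\le n-3$, such that
\[
\Psi=\partial\mathfrak b+\mathfrak b\delta,
\]
and $\mathfrak b(\sigma^*)$ lies within distance $r_j$ of $U_i$ for every vertex $i$ of $\sigma$. By the induction hypothesis, $\Psi(\sigma^*)-\mathfrak b(\delta\sigma^*)$ is a cycle of dimension $n-j\ge3$ that lies within distance $r_{j+1}$ of each such $U_i$. We let $\mathfrak b(\sigma^*)$ be a filling of it as in the first paragraph.

Finally, let $a=\sum_{i\in\mathcal V}i^*$. The chain $Z-\Psi(a)$ is supported in sets $U_i$ with $i\notin\mathcal V$, so it misses $p$. Every edge occurring in $\delta a$ has a vertex outside $\mathcal V$, so $\mathfrak b(\delta a)$ also misses $p$. Hence $Z=\partial\mathfrak b(a)$ modulo chains in $\widetilde M\setminus\{p\}$. This contradicts the fact that $Z$ is a generator.
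\end{proof}

\subsection{Urysohn width}

\begin{proof}[Proof of Theorem \ref{log}]
Let $Y$ be the set of centers of the balls. We use Bourgain's theorem \cite{Bou} in the form proved in \cite[Section 15.7]{Mat}. It gives numbers $a_S\ge0$, indexed by the nonempty subsets $S\subset Y$, with $\sum_Sa_S^2\le1$, such that the map
\[
\Phi(x)=\big(a_S\,d(x,S)\big)_S
\]
satisfies $d(x,y)\le C'\log N\,|\Phi(x)-\Phi(y)|$ for $x,y\in Y$. Here $C'$ is an absolute constant. The same formula defines a $1$-Lipschitz map from $M$ to a Euclidean space.

Apply Theorem \ref{main} with $A=M$. If $F(x)=F(y)$, then $|\Phi(x)-\Phi(y)|\le18n$. Passing to the nearest centers gives
\[
d(x,y)\le2+C'(18n+2)\log N .
\]
Since $n\le7$ and $N\ge2$, this proves the theorem.
\end{proof}

\subsection{Examples}\label{examples}
Suppose that a manifold $N\times\R^m$ carries a metric for which the projection $\Phi$ to $\R^m$ is $1$-Lipschitz. Let $A$ be a large ball in $\{x\}\times\R^m$. By a degree argument, the image of any continuous map on $A$ that is within a fixed distance of $\Phi$ contains an open set, once $A$ is large enough. So the image does not lie in a polyhedron of dimension $m-1$.

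The product $\mathbb S^3\times\R^{n-3}$ has uniformly positive $C_{n-2}$. Hence the dimension $n-3$ in Theorem \ref{main} cannot be lowered for $n\ge4$.

For $6\le n\le7$ and $2\le m\le n-3$, Chen--Hong \cite[Section 4.1]{CH} construct complete metrics
\[
dr^2+\epsilon^2f(r)^2g_{\mathbb S^{n-m}}+u(r)^{4/m}\sum_{i=1}^{m-1}dx_i^2,\qquad u\ge1,
\]
with uniformly positive $C_m$. On the universal cover $\mathbb S^{n-m}\times\R^m$, the map $(r,x_1,\dots,x_{m-1})$ is $1$-Lipschitz. So in dimensions $6$ and $7$, the analogue of Theorem \ref{main} with $C_m\ge1$ and polyhedra of dimension $m-1$ fails for $2\le m\le n-3$. It holds for $m=1$ by Bonnet--Myers, for $m=n-1$ by \cite{OAIa}, and for $m=n-2$ by Theorem \ref{main}. In these dimensions it therefore holds exactly when $m^2-mn+m+n>0$, which is also the range of the splitting theorem in \cite{CH}.

\end{document}
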